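\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal rates for nonlocal diffusion with absorption]{Optimal rates and complete large time expansions for a nonlocal diffusion equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\ge0$ solve $u_t=J*u-u-u^p$ with a bounded datum such that $|x|^\alpha u_0(x)\to A$. Terra and Wolanski showed that if $A>0$, $0<\alpha<N$ and $p\ge1+2/\alpha$, then $u$ approaches a self-similar solution $U$ of a local equation in the sets $|x|\le R\sqrt t$. We prove that $u/U\to1$ uniformly in $\R^N$ and find the optimal rate, with no further assumption on $u_0$. In the critical case $p=1+2/\alpha$ every $\alpha>0$ is allowed, and the rate changes at the amplitude $A_*$ of the singular steady state. If $u_0=A|x|^{-\alpha}+O(|x|^{-\alpha-2})$, it is $1/t$ for $A>A_*$, $(\log t)/t$ for $A=A_*$, and a slower power depending on $A$ for $A<A_*$. When $u_0$ has an expansion in powers at infinity, we expand $u$ to all orders. We also find the optimal rates of convergence to the very singular solution and, for $p=1+2/N$, to the logarithmically corrected Gaussian.
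\end{abstract}

\maketitle

\section{Introduction}

This article deals with the Cauchy problem
\begin{equation}\label{problem}
\begin{cases}
u_t=Lu-u^p&\mbox{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\mbox{in }\R^N,
\end{cases}
\qquad Lu=J*u-u.
\end{equation}
Here $p>1$, the kernel $J\in C_0^\infty(\R^N)$ is a radial probability density, and $u_0\ge0$ is bounded, measurable and not a.e.\ zero. One may think of a population whose individuals jump according to $J$ and die at a rate that grows with the density (see \cite{F}). We ask how fast $u$ reaches its asymptotic profile when
\begin{equation}\label{tail}
|x|^\alpha u_0(x)\to A\qquad\mbox{as }|x|\to\infty.
\end{equation}

At large scales $L$ acts as $\a\Delta$, with $\a=\frac1{2N}\int J(z)|z|^2dz$. The profiles are therefore those of the heat equation with absorption, for which we refer to \cite{BPT,GKS,GV,H,KP}. For \eqref{problem}, the supercritical cases were treated in \cite{PR,TW1}. The main theorem of Terra and Wolanski \cite[Theorem 4.1]{TW2} includes the critical case. It states that if $A>0$, $0<\alpha<N$ and $p\ge1+2/\alpha$, then for every $R$
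\begin{equation}\label{TW}
t^{\alpha/2}\sup_{|x|\le R\sqrt t}|u(x,t)-U(x,t)|\to0\qquad\mbox{as }t\to\infty,
\end{equation}
where
\begin{equation}\label{eqU}
U_t-\a\Delta U=-c_0U^p,\qquad U(x,0)=A|x|^{-\alpha}\quad(x\ne0),
\end{equation}
with $c_0=1$ if $p=1+2/\alpha$ and $c_0=0$ otherwise.

Later, Salort, Terra and Wolanski \cite{STW} found a flat profile when $|x|^{2/(p-1)}u_0\to\infty$. Cort\'azar, Quir\'os and Wolanski \cite{CQW} proved \eqref{TW} for $p=1+2/\alpha$, $\alpha>N$ and $A\ge0$, the limit for $A=0$ being the very singular solution. They left open two cases with $p=1+2/N$: that of $\alpha=N$, $A>0$, and that of integrable data. These theorems give no rate and are confined to parabolic regions.

The closest quantitative results concern local equations. For $p<1+2/N$, Bricmont and Kupiainen \cite{BK1} proved that small or nonnegative perturbations of the self-similar profiles, in a weighted space, decay like $t^{-\mu}$ for some $\mu>0$. In \cite[Section 2.5]{BK2} they suggested that higher order asymptotics should hold around these profiles. Rates of convergence of solutions of a semilinear equation to self-similar solutions of the linear heat equation were found in \cite{FWY}.

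\medskip

We replace \eqref{TW} by an optimal estimate in the whole space, and we then identify all the subsequent terms of $u$. Some notation is needed to describe the results.

\medskip

\noindent{\bf Notation.} We put $\rho=(|x|^2+t)^{1/2}$, $\jp x=(1+|x|^2)^{1/2}$ and $Q=(\R^N\times[0,\infty))\setminus\{(0,0)\}$. Unless otherwise stated, $O(\cdot)$ is uniform in $\{t\ge0,\ \rho\ge2\}$ for functions of $(x,t)$, and refers to $|x|\to\infty$ for functions of $x$. The letters $C,c,\ep$ denote positive constants that may depend on $u_0$ and change from line to line. A positive function $\beta\in C^\infty(0,\infty)$ is \emph{regular} if $|\beta^{(j)}(r)|\le C_jr^{-j}\beta(r)$ for all $j$.

\medskip

\noindent{\bf Conditions on $p$, $\alpha$ and $A$.} Except in Theorem \ref{teo-fujita}, we assume \eqref{tail} and one of the following.
\begin{enumerate}
\item[{\bf(C)}] $p=1+2/\alpha$, and either $A>0$, or $A=0$ and $\alpha>N$. We set $\nu=2$.
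\item[{\bf(S)}] $p>1+2/\alpha$, $0<\alpha<N$ and $A>0$. We set $\nu=\min\{2,\alpha(p-1)-2\}$.
\end{enumerate}

A \emph{modulus} is a regular, bounded, nonincreasing function $\omega$ with $\omega(\infty)=0$ and $\omega(r)\ge c(1+r)^{-\nu}$. It is a modulus \emph{for} $u_0$ if
$$\big||x|^\alpha u_0(x)-A\big|\le C\omega(|x|).$$

\begin{rem}
Every datum satisfying \eqref{tail} has a modulus. Indeed, with $\omega_0(s)=\sup_{|x|\ge s}||x|^\alpha u_0(x)-A|$, one can take
$$\omega(r)=(1+r)^{-\nu}+\int_0^\infty\frac{r\,\omega_0(s)}{(r+s)^2}\,ds=(1+r)^{-\nu}+\int_0^\infty\frac{\omega_0(rz)}{(1+z)^2}\,dz.$$
\end{rem}

Our main estimate is
\begin{equation}\label{main}
u-U=O\big(\rho^{-\alpha}\Omega(\rho)\big),\qquad \Omega(r):=\int_0^1z^{\kappa-1}\omega(rz)\,dz.
\end{equation}
The number $\kappa>0$ is such that $\alpha+\kappa$ is the first eigenvalue of the linearized operator \eqref{defA}. Note that $\Omega(r)\downarrow0$ as $r\to\infty$. If $A>0$, then $U\asymp\rho^{-\alpha}$, so \eqref{main} bounds the relative error in all of $\R^N$. In that case we show that the bound is attained for every modulus.

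\medskip

\noindent{\bf Examples}
\begin{enumerate}
\item[{\bf Ex. 1}] Let $u_0=A|x|^{-\alpha}+O(|x|^{-\alpha-\sigma})$ with $0<\sigma\le\nu$. The rate $\Omega(\sqrt t)$ is of order $t^{-\min\{\sigma,\kappa\}/2}$, with an additional factor $\log t$ if $\sigma=\kappa$. Under (S), $\kappa=N-\alpha$.

\item[{\bf Ex. 2}] Under (C), $\kappa=\kappa(A)$ is strictly increasing, and $\kappa(A)-2$ has the sign of $A-A_*$, where
$$A_*=\big(\a\,\alpha(\alpha+2-N)_+\big)^{\alpha/2}.$$
For $\sigma=2$ the optimal rate is thus $t^{-1}$, $t^{-1}\log t$ or $t^{-\kappa(A)/2}$, according as $A>A_*$, $A=A_*$ or $A<A_*$.

\item[{\bf Ex. 3}] If $|x|^\alpha u_0=A+O(1/\log|x|)$, the rate is $1/\log t$.
\end{enumerate}

When $A>0$ and $u_0$ has an expansion in powers at infinity, we expand $u$ to all orders, although $u$ need not be continuous. For $p=1+2/N$, condition (C) includes the first case left open in \cite{CQW}. In the second one we find the profile and the exact rate, $\log\log t/\log t$, provided that $u_0=O(|x|^{-\ell})$ for some $\ell>N$. We do not treat the flat regime of \cite{STW}, the supercritical cases with $\alpha\ge N$, or the tails of \cite{TW2} whose leading term has a logarithmic factor.

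The proof of \eqref{main} does not rely on \eqref{TW}. A convexity argument turns a single supersolution of the linearized equation into an upper and a lower barrier for \eqref{problem}, and no smallness is required. For the expansions we iterate over geometric time intervals, as in the renormalization method of \cite{BKL}.

Section 2 contains the barriers. In Section 3 we pass to self-similar variables, study $\kappa$, and compare $u$ with approximate solutions. The theorems are stated and proved in Section 4.

\section{Barriers and first estimates}

Solutions of nonlocal equations are understood pointwise, and are bounded on bounded time intervals. We use the comparison principle in the following form. If $q$ is bounded, $w(\cdot,T)\ge0$, and $w_t-Lw+qw\ge0$ wherever $w<0$, then $w\ge0$ for $t\ge T$. This follows from Gronwall's lemma for $\sup_x w^-$. It applies to the difference of a supersolution and a subsolution of
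$$\cN(v):=v_t-Lv+|v|^{p-1}v=0,$$
and gives $0\le u\le\min\{\|u_0\|_\infty,((p-1)t)^{-1/(p-1)}\}$.

The spherical means of a smooth function satisfy $M_rv=v+\int_0^rs^{1-N}\int_0^s\tau^{N-1}M_\tau\Delta v\,d\tau\,ds$. Iterating this identity and averaging against $J$, we get Pizzetti's formula
\begin{equation}\label{pizzetti}
Lv(x)=\sum_{k=1}^n\a_k\Delta^kv(x)+\int\Delta^{n+1}v(x+z)\,d\lambda_n(z).
\end{equation}
Here $\a_1=\a$, $\b:=\a_2=\frac1{8N(N+2)}\int J(z)|z|^4dz>0$, and $\lambda_n$ is a finite \emph{positive} measure with compact support.

Let $\cH_m$ be the space of functions $H\in C^\infty(Q)$ with $H(kx,k^2t)=k^{-m}H(x,t)$ for all $k>0$. Let $\cS_m$ be the space of polynomials in $\log\rho$ with coefficients in $\cH_m$. Then $\cS_m\cS_{m'}\subset\cS_{m+m'}$, and $\partial_t$ and $\Delta$ map $\cS_m$ into $\cS_{m+2}$. Before inserting such a function in a nonlocal equation, we tacitly multiply it by a smooth cutoff equal to $0$ for $\rho\le1/2$ and to $1$ for $\rho\ge1$. This has no effect for $t\ge1$ or for large $\rho$.

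We start with two estimates on bounded time intervals.

\begin{lema}\label{finite}
Let $w_t-Lw+qw=g$ in $\R^N\times[0,T]$, with $q$ bounded.
\begin{enumerate}
\item[(a)] Let $\beta$ be regular and nonincreasing. If $|w(x,0)|+|g|\le C\beta(\jp x)$, then $|w|\le C_T\beta(\jp x)$.
\item[(b)] If $g=0$ and $w(\cdot,0)\ge0$ is not a.e.\ zero, then $w(x,T)\ge e^{-C_T\jp x\log(2+|x|)}$.
\end{enumerate}
\end{lema}

\begin{proof}
Since $J*\beta(\jp\cdot)\le C\beta(\jp\cdot)$, part (a) follows by comparison with $\pm Ke^{Kt}\beta(\jp x)$ for large $K$.

For (b), put $w_0=w(\cdot,0)$. By comparison,
$$w(\cdot,T)\ge e^{-(1+\|q\|_\infty)T}\sum_{n\ge0}\frac{T^n}{n!}J^{*n}*w_0.$$
There are $c,\delta>0$ and $x_0$ such that $J*w_0\ge c$ in $B_\delta(x_0)$ and $J*J\ge c$ in $B_{3\delta}$. By induction, $J^{*(2n+1)}*w_0\ge c(c|B_\delta|)^n$ in $B_{(n+1)\delta}(x_0)$. Take $n=\lfloor|x-x_0|/\delta\rfloor$.
\end{proof}

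Next we collect the properties of $U$. For $A=0$ and $\alpha>N$, $U$ is the very singular solution of Brezis, Peletier and Terman \cite{BPT}. They proved that the equation in \eqref{eqU} has a smooth positive solution $U=t^{-\alpha/2}f(|x|/\sqrt t)$ with
\begin{equation}\label{vss}
f(r)\sim Cr^{\alpha-N}e^{-r^2/4\a}\qquad\mbox{as }r\to\infty.
\end{equation}
In all cases we write
$$V=c_0pU^{p-1},\qquad\cL=\partial_t-\a\Delta+V,\qquad E=\cN(U).$$

\begin{lema}\label{profile}
\begin{enumerate}
\item[(a)] Problem \eqref{eqU} has a solution $U=U_A\in\cH_\alpha$ that is positive for $t>0$, and $V\in\cH_2$. If $A>0$, it is the only such solution, and $U\asymp\rho^{-\alpha}$.
\item[(b)] If $A<A'$, then $U_A\le U_{A'}$ and $AU_{A'}\le A'U_A$.
\item[(c)] $E=-G+O(\rho^{-\alpha-2-\nu-\ep})$ with $0\not\equiv G\in\cH_{\alpha+2+\nu}$. Under {\rm(C)}, $G=\b\Delta^2U$.
\item[(d)] $E^+\le C\rho^{-2-\nu}U$ for $t\ge1$.
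\end{enumerate}
\end{lema}

\begin{proof}
Under (S), $U$ is the heat evolution of $A|x|^{-\alpha}$, and (a), (b) are classical. Assume (C) with $A>0$, and let $U^n$ be the solution with datum $\min\{n,A|x|^{-\alpha}\}$, $n>0$. The function $K|x|^{-\alpha}$ is a stationary supersolution in $x\ne0$ if $K\ge A_*$. Hence
\begin{equation}\label{Un}
U^n\le\min\big\{n,\ ((p-1)t)^{-\alpha/2},\ \max\{A,A_*\}|x|^{-\alpha}\big\}.
\end{equation}
Scaling maps the family $\{U^n\}$ onto itself, so its increasing limit $U$ is homogeneous. By parabolic regularity and the strong maximum principle, $U$ is smooth and positive in $Q$.

Let $f,\tilde f$ be the values at $t=1$ of positive homogeneous solutions with amplitudes $A\ge0$ and $\tilde A>0$. Suppose that $K=\sup f/\tilde f>\max\{1,A/\tilde A\}$. Then $K\tilde f-f$ attains the minimum value $0$. At a minimum point the equation gives $\a\Delta(K\tilde f-f)=(K-K^p)\tilde f^p<0$, which is impossible. This proves uniqueness and (b).

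If $A=0$, the equation reads
$$\big(r^{N-1}(\a f'+\tfrac r2f)\big)'=r^{N-1}\big(f^p-\tfrac{\alpha-N}2f\big).$$
By \eqref{vss}, $r^{N-1}(\a f'+\frac r2f)$ has a limit at infinity, and this limit must be zero. Integration gives $\a f'+\frac r2f=O(f/r)$. Differentiating the equation, we get inductively $f^{(j)}\sim(-r/2\a)^jf$. Thus $U\in\cH_\alpha$, $V\in\cH_2$, and $\Delta^2U>0$ for large $|x|/\sqrt t$.

We have $E=(\a\Delta-L)U+(1-c_0)U^p$. By \eqref{pizzetti}, the expansion in (c) holds with $G=\b\Delta^2U$ under (C). Under (S) it holds with $G=\b\Delta^2U$, $-U^p$ or $\b\Delta^2U-U^p$, according as $\alpha(p-1)$ is larger than, smaller than, or equal to $4$. Bounded biharmonic functions are constant, so $G\equiv0$ could only occur in the last case. There it would give $U_{tt}=(\a^2/\b)U^p$. Integrating in $t$ from infinity, we would get $U=(c_1t+c_2|x|^2)^{-\alpha/2}$ with $c_1,c_2>0$, and this function is not caloric.

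Finally, (d) follows from (c) wherever $U\asymp\rho^{-\alpha}$. The only other case is $A=0$ with $|x|/\sqrt t$ large, and then $E\le0$ by \eqref{pizzetti} with $n=1$.
\end{proof}

The following barriers will be used with several weights.

\begin{lema}\label{theta}
Let $\beta$ be regular and $\Theta_\pm=\beta(\rho)e^{\pm\Lambda t/\rho^2}$. There are $\Lambda,R,C>0$ such that
$$\cL\Theta_-\le-\rho^{-2}\Theta_-\quad\mbox{and}\quad\cL\Theta_+\ge-C\rho^{-2}\Theta_+\quad\mbox{in }Q,$$
and $\cL\Theta_+\ge\rho^{-2}\Theta_+$ for $|x|\ge R\sqrt t$.
\end{lema}

\begin{proof}
Let $\xi=t/\rho^2$. The functions $\xi_1=\rho^2(\xi_t-\a\Delta\xi)$ and $\xi_2=\a\rho^2|\nabla\xi|^2$ belong to $\cH_0$. Estimating the cross term by Young's inequality, we find
$$\big|\rho^2\cL\Theta_\pm/\Theta_\pm\mp\Lambda\xi_1+\Lambda^2\xi_2\big|\le C+\tfrac12\Lambda^2\xi_2,$$
with $C$ independent of $\Lambda$. Now $\xi_2$ vanishes only at $t=0$, where $\xi_1=1$, and at $x=0$, where $\xi_1=2N\a$. By compactness of $\{\rho=1\}$, $\xi_1+\frac\Lambda2\xi_2\ge c>0$ for all large $\Lambda$. This gives the inequality for $\Theta_-$. At $t=0$, the lower bound $\Lambda\xi_1-\frac32\Lambda^2\xi_2-C$ for $\rho^2\cL\Theta_+/\Theta_+$ equals $\Lambda-C\ge2$. The other two inequalities follow by continuity and homogeneity.
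\end{proof}

To pass from linear to nonlinear barriers, set
$$\varphi(z)=(1+(p-1)z)^{-1/(p-1)},\qquad\cD=\partial_t-L+pU^{p-1}.$$
The function $\varphi$ is convex and decreasing, $\varphi'=-\varphi^p$, and $\varphi(z)\ge1-z$.

\begin{lema}\label{convex}
Let $Z$ be smooth and bounded for $t\ge T\ge1$, with $U+(p-1)Z\ge U/2$. Then $F=U\varphi(Z/U)$ satisfies $F\ge U-Z$ and
$$\cN(F)\le\varphi(Z/U)^p\big((1+pZ/U)E-\cD Z\big).$$
If $Z\ge0$, then also $\cN(U+Z)\ge E+\cD Z$.
\end{lema}

\begin{proof}
Since $\varphi$ is convex, $F$ is a convex function of the pair $(U,Z)$. Its derivatives are $F_U=(1+pZ/U)\varphi^p$ and $F_Z=-\varphi^p$. As $J\ge0$, convexity gives $LF\ge F_ULU+F_ZLZ$. Hence
$$F_t-LF\le\varphi^p\big((1+pZ/U)(E-U^p)-(Z_t-LZ)\big).$$
Adding $F^p=\varphi^pU^p$ proves the bound for $\cN(F)$. The last claim follows from $(U+Z)^p\ge U^p+pU^{p-1}Z$.
\end{proof}

\section{The rescaled problem}

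Put $y=x/\sqrt t$ and $s=\frac12\log t$. If $w(x,t)=h(y,s)$, then $2t\,\cL w=h_s+\cA h$, where
\begin{equation}\label{defA}
\cA=-2\a\Delta-y\cdot\nabla+2V(y,1).
\end{equation}
As in \cite{EK,BK1}, we regard $\cA$ as a self-adjoint operator in $L^2(e^{|y|^2/4\a}dy)$, whose scalar product we denote by $(\cdot,\cdot)$. Multiplication by $e^{|y|^2/8\a}$ conjugates it to the operator
\begin{equation}\label{osc}
-2\a\Delta+\frac{|y|^2}{8\a}+\frac N2+2V(y,1)\qquad\mbox{in }L^2(\R^N).
\end{equation}
So $\cA$ has eigenvalues $m_1<m_2\le\cdots\to\infty$ and an orthonormal basis of eigenfunctions $\phi_j$, with $\phi_1>0$. If $V=0$, the distinct eigenvalues are $N,N+1,\dots$ We set
$$\Sigma=\{m_j\},\qquad\kappa=m_1-\alpha,\qquad\Phi_j=t^{-m_j/2}\phi_j(x/\sqrt t),\qquad\Phi=\Phi_1.$$

The semigroup of \eqref{osc} is dominated by $e^{2\a s\Delta}$. It is therefore a contraction in $L^\infty$ and maps $L^2$ into $L^\infty$. In particular $|\phi_j|\le C_je^{-|y|^2/8\a}$. Since $\cL\Phi_j=0$, parabolic regularity shows that $\Phi_j\in\cH_{m_j}$, and $\Phi_j$ vanishes to infinite order at $t=0$. We let $\cE_m$ be the span of the $\Phi_j$ with $m_j=m$, so that $\cE_m=\{0\}$ if $m\notin\Sigma$.

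Our solutions decay only like powers, so we work in the spaces $X_\ell$ with norm $\|h\|_\ell=\sup\jp y^\ell|h(y)|$. Let $\cT(s)$ be the semigroup defined by the bounded solutions of $h_s+\cA h=0$. We transfer the spectral information to $X_\ell$ by a splitting of the kind used in \cite{GMM}.

\begin{lema}\label{semigroup}
Let $0<\ell\notin\Sigma$. There are bounded linear functionals $\pi_j$ on $X_\ell$ such that, with $\Pi h=\sum_{m_j<\ell}\pi_j(h)\phi_j$,
$$\|\cT(s)(h-\Pi h)\|_\ell\le Ce^{-\ell s}\|h\|_\ell\qquad\mbox{for }s\ge0.$$
\end{lema}

\begin{proof}
Apply Lemma \ref{theta} with $\beta=r^{-\ell}$. For a suitable $0\le\chi\in C_0^\infty(\R^N)$, $\Theta_+$ is a supersolution for $\cL+(2t)^{-1}\chi(y)$. Hence the bounded solution $h_1$ of $\partial_sh_1+(\cA+\chi)h_1=0$, $h_1(0)=h$, satisfies $\|h_1(s)\|_\ell\le Ce^{-\ell s}\|h\|_\ell$. Moreover,
$$\cT(s)h=h_1(s)+\int_0^s\cT(s-\tau)\big(\chi h_1(\tau)\big)\,d\tau.$$

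Let $\ell'$ be the first eigenvalue above $\ell$. If $g$ is bounded and vanishes outside the support of $\chi$, then $\cT(s)g=e^{-s\cA}g$ and
$$\Big|\cT(s)g-\sum_{m_j<\ell}e^{-m_js}(g,\phi_j)\phi_j\Big|\le Ce^{-\ell's}e^{-|y|^2/8\a}\|g\|_\infty.$$
For $s\le1$ this follows from the $L^\infty$ bound for \eqref{osc}. For $s\ge1$ it follows from the spectral theorem and the $L^2$--$L^\infty$ bound. Inserting this in the integral proves the lemma, with $\pi_j(h)=\int_0^\infty e^{m_j\tau}(\chi h_1(\tau),\phi_j)\,d\tau$.
\end{proof}

The next lemma produces the terms of the expansions.

\begin{lema}\label{solve}
Let $m>0$, $g\in\cS_{m+2}$ and $B\in C^\infty(S^{N-1})$. There is $H\in\cS_m$, unique up to an element of $\cE_m$, such that
$$\cL H=g,\qquad H(x,0)=B(x/|x|)|x|^{-m}.$$
If $g\in\cH_{m+2}$, then $H\in\cH_m+(\log t)\cE_m$.
\end{lema}

\begin{proof}
After subtracting an element of $\cH_m$ with the given initial values, we may assume $B=0$. Fix $\ell\in(m,m+2)\setminus\Sigma$. The equation becomes $h_s+\cA h=\gamma(s)$, $s\in\R$, where $e^{ms}\gamma(s)$ is a polynomial in $s$ with coefficients in $X_\ell$. A solution is
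$$h(s)=\int_0^\infty\cT(\tau)(I-\Pi)\gamma(s-\tau)\,d\tau+\sum_{m_j<\ell}c_j(s)\phi_j,\qquad c_j'+m_jc_j=\pi_j(\gamma).$$
By Lemma \ref{semigroup} the integral converges, and it is $e^{-ms}$ times a polynomial of no higher degree. The $c_j$ can be taken of the same form, except that the degree may increase by one when $m_j=m$.

The corresponding function $H(x,t)$ satisfies $|H|\le C(1+|\log t|)^nt^{(\ell-m)/2}|x|^{-\ell}$ for some $n$. So it takes zero initial values for $x\ne0$. As $g$ and $V$ are smooth in $Q$, parabolic regularity gives $H\in C^\infty(Q)$. Also $k^mH(kx,k^2t)$ is a polynomial in $\log k$ of bounded degree, whence $H\in\cS_m$. The last assertion is clear from the construction.

Suppose now that $H\in\cS_m$, $\cL H=0$ and $H(\cdot,0)=0$. Since $H_t\in\cS_{m+2}$, we have $H(\cdot,1)\in X_\ell$. By Lemma \ref{semigroup}, $H=\sum_{m_j<\ell}c_j\Phi_j+O(e^{-\ell s})$ as $s\to\infty$, for some constants $c_j$. For fixed $y$, however, $H$ is $e^{-ms}$ times a polynomial in $s$. Thus $H\in\cE_m$.
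\end{proof}

We can now study $\kappa$. The arguments for its monotonicity, and for its positivity when $A=0$, are those of \cite{BK1,BK2}.

\begin{prop}\label{kappa}
\begin{enumerate}
\item[(a)] If $H\in\cH_m$ is positive in $Q$ and $\cL H\ge0$, then $m<m_1$.
\item[(b)] We always have $\kappa>0$. Under {\rm(S)}, $\kappa=N-\alpha$.
\item[(c)] Under {\rm(C)}, $\kappa(A)$ is strictly increasing, and continuous for $A>0$. If $\alpha<N$, then $\kappa(0^+)=N-\alpha$.
\item[(d)] Under {\rm(C)}, $\kappa(A)-2$ has the sign of $A-A_*$. If $A=A_*$, then $\Phi$ is a multiple of $U_t$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $h=H(\cdot,1)$. The quotient $\phi_1/h$ tends to $0$ at infinity, so it attains its maximum $K>0$. If $m\ge m_1$, then $(\cA-m)(Kh-\phi_1)\ge0$. The strong maximum principle gives $Kh=\phi_1$, which is false.

(b) Under (S), $V=0$ and $m_1=N$. Under (C), $\cL U=(p-1)U^p$. If $A>0$, we apply (a). If $A=0$, then $f=U(\cdot,1)$ is in the domain of $\cA$, and $\kappa\,(f,\phi_1)=2(p-1)(f^p,\phi_1)>0$.

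(c) Use the Rayleigh quotient, the positivity of $\phi_1$, and Lemma \ref{profile}(b). If $\alpha<N$, then $U$ lies below the heat evolution of $A|x|^{-\alpha}$, so $V(\cdot,1)\to0$ uniformly as $A\to0$.

(d) If $\alpha\le N-2$, then $A>0=A_*$ and $\kappa>N-\alpha\ge2$. Otherwise, by (c) it suffices to consider $A=A_*>0$. Then \eqref{Un} gives $U^n(\cdot,t)\le U^n(\cdot,0)$, and by comparison $U_t\le0$. Moreover $0\not\equiv U_t\in\cH_{\alpha+2}$ and $\cL U_t=0$. Since $A_*|x|^{-\alpha}$ is stationary, $U_t(\cdot,0)=0$. By Lemma \ref{solve}, $U_t\in\cE_{\alpha+2}$. An eigenfunction of one sign cannot be orthogonal to $\phi_1$, so $m_1=\alpha+2$.
\end{proof}

Let us return to the nonlocal equation. If $v_1$ and $v_2$ are both of the form $U+O(\rho^{-\alpha-\ep})$, then
\begin{equation}\label{q}
\cN(v_2)-\cN(v_1)=(\partial_t-L+q)(v_2-v_1),\qquad 0\le q=V+O(\rho^{-2-\ep}).
\end{equation}
Indeed, $q=p\int_0^1|v_1+\theta(v_2-v_1)|^{p-1}d\theta$. The estimate follows under (C) from the local H\"older continuity of $|z|^{p-1}$, and under (S) from $\alpha(p-1)>2$. In particular, if $H\in\cS_m$ and $m>\alpha$,
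\begin{equation}\label{add}
\cN(v_1+H)=\cN(v_1)+\cL H+O(\rho^{-m-2-\ep}).
\end{equation}

\begin{lema}\label{ground}
Let $q=V+O(\rho^{-2-\ep})$. There are functions $\Phi_\pm=\Phi+O(\rho^{-m_1-\ep})$ such that, for all large $t$,
$$\pm(\partial_t-L+q)\Phi_\pm\ge0,\qquad\Phi_+>0,$$
and $\Phi_-(\cdot,t)<0$ outside a ball.
\end{lema}

\begin{proof}
Take $m\notin\Sigma$ slightly larger than $m_1$. Lemma \ref{solve} gives $H\in\cH_m$ with $\cL H=\rho^{-m-2}$ and $H(x,0)=|x|^{-m}$. Put $\Phi_\pm=\Phi\pm H$. Then $(\partial_t-L+q)\Phi_\pm=\pm\rho^{-m-2}(1+o(1))$ as $t\to\infty$. For some $R$ we have $H\ge c\rho^{-m}$ in $|x|\ge R\sqrt t$, while $H/\Phi\to0$ uniformly in $|x|\le R\sqrt t$. Together with the Gaussian decay of $\Phi$, this gives the signs of $\Phi_\pm$.
\end{proof}

Since \eqref{problem} does not regularize, we cannot apply \eqref{pizzetti} to $u$. We compare semigroups instead. Write $S(t)=e^{tL}$ and $S_0(t)=e^{\a t\Delta}$, let $\Gamma$ be the kernel of $S_0$, and put $\|v\|_{\ell,T}=\sup\jp{x/\sqrt T}^\ell|v(x)|$.

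\begin{lema}\label{kernel}
Let $\ell>0$, $T\ge1$ and $0\le t\le e^4T$. In the operator norm associated with $\|\cdot\|_{\ell,T}$,
$$\|S(t)\|+\|S_0(t)\|\le C,\qquad\|S(t)-S_0(t)\|\le C(1+t)^{-1/2},$$
with $C$ independent of $t$ and $T$.
\end{lema}

\begin{proof}
The kernel of $S(t)$ is the probability measure $\mu_t=e^{-t}\delta_0+W(\cdot,t)$, where $\widehat W=e^{-t}(e^{t\widehat J}-1)$ (see \cite{ChChR}). For $\zeta$ in a small ball about the origin,
$$|e^{t(\widehat J(\zeta)-1)}-e^{-\a t|\zeta|^2}|\le Ct|\zeta|^4e^{-\a t|\zeta|^2/2}.$$
Outside that ball, $|\widehat W|\le te^{-ct}|\widehat J|$. By Fourier inversion,
\begin{equation}\label{W}
\|W(\cdot,t)-\Gamma(\cdot,t)\|_\infty\le Ct^{-N/2-1}\qquad\mbox{for }t\ge1.
\end{equation}
Also, for all $t\ge0$,
$$\int e^{\pm z_i/\sqrt{1+t}}\,d\mu_t=\exp\Big(t\int J(z)\Big(\cosh\frac{z_i}{\sqrt{1+t}}-1\Big)dz\Big)\le C,$$
and $\Gamma$ obeys the same bound. For $t\ge1$ we use \eqref{W} in $|z|\le t^{1/2+\delta}$, with $\delta=1/(2N+2\ell)$, and the exponential moments outside. This gives
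$$\int\jp{z/\sqrt{1+t}}^\ell\,d|\mu_t-\Gamma(\cdot,t)|\le C(1+t)^{-1/2},$$
which is also true for $t\le1$. The lemma follows from $\jp{a+b}\le2\jp a\jp b$.
\end{proof}

The main result of this section says that $u$ differs from an approximate solution, to leading order, only by an eigenmode.

\begin{prop}\label{approx}
Assume that $u=U+O(\rho^{-\alpha-\ep})$. Let $P$ be $U$ plus a finite sum of elements of spaces $\cS_{m'}$ with $m'>\alpha$. Suppose that, for some $\ell>m>\alpha$,
$$\cN(P)=O(\rho^{-\ell-2}),\qquad u_0-P(\cdot,0)=O(|x|^{-\ell}),$$
and that
\begin{equation}\label{small}
\|(u-P)(\cdot,t)\|_\infty=o(t^{-m_j/2})\qquad\mbox{for every }m_j<m.
\end{equation}
Then $u=P+\Psi+O(\rho^{-m-\ep})$ for some $\Psi\in\cE_m$.
\end{prop}

\begin{proof}
We may assume $\ell\notin\Sigma$. By \eqref{q}, $w=u-P$ solves $w_t-Lw+qw=g:=-\cN(P)$, and $|q-V|\le Ct^{-1-\eta/2}$ for $t\ge1$ and some $\eta\in(0,1]$. By Lemma \ref{finite}(a), $w(\cdot,t)$ is bounded in $X_\ell$ on bounded time intervals.

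Fix $T\ge1$, and let $z$ be the bounded solution of $\cL z=0$ with $z(T)=w(T)$. We work in $[T,e^4T]$ with the norm $\|\cdot\|=\|\cdot\|_{\ell,T}$. There $q+V\le C/T$, $\|g\|\le CT^{-\ell/2-1}$ and $\|z\|\le C\|w(T)\|$. Duhamel's formulas for $w$ and $z$ give
\begin{align*}
(w-z)(t)={}&(S-S_0)(t-T)w(T)-\int_T^t(S-S_0)(t-\tau)(Vz)\,d\tau\\
&+\int_T^tS(t-\tau)\big(g-(q-V)z-q(w-z)\big)\,d\tau.
\end{align*}
By Lemma \ref{kernel} and Gronwall's lemma,
$$\|(w-z)(t)\|\le C\big((1+t-T)^{-1/2}+T^{-\eta/2}\big)\|w(T)\|+CT^{-\ell/2}.$$
Hence $h(y,s)=w(e^sy,e^{2s})$ satisfies
\begin{equation}\label{step}
\|h(s+\theta)-\cT(\theta)h(s)\|_\ell\le Ce^{-\eta s}\|h(s)\|_\ell+Ce^{-\ell s}\qquad(s\ge0,\ 1\le\theta\le2).
\end{equation}

Put $r_0=h(0)$ and $r_n=h(n)-\cT(1)h(n-1)$, so that $h(n)=\sum_{i=0}^n\cT(n-i)r_i$. Suppose that $\|h(n)\|_\ell\le Ce^{-\mu n}$ for all $n$. By \eqref{step}, this holds for some negative $\mu$. Let $\mu'<\min\{\mu+\eta,\ell\}$, $\mu'\notin\Sigma$. Then $\|r_i\|_\ell\le Ce^{-\mu'i}$, and Lemma \ref{semigroup} yields, in $X_\ell$,
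$$h(n)=\sum_{m_j<\mu'}c_je^{-m_jn}\phi_j+O(e^{-\mu'n}),\qquad c_j=\sum_{i\ge0}e^{m_ji}\pi_j(r_i).$$
By \eqref{small}, the coefficients with $m_j<m$ vanish. So we may replace $\mu$ by $\mu'$ as long as $\mu'<m$. After finitely many steps, $\mu>m-\eta$. We then choose $\mu'>m$ with $(m,\mu']\cap\Sigma=\emptyset$, and only the terms with $m_j=m$ remain.

By \eqref{step}, the resulting expansion extends to all real $s\ge1$. Thus, with $\Psi=\sum_{m_j=m}c_j\Phi_j$,
$$|w-\Psi|\le Ct^{-\mu'/2}\jp y^{-\ell}\le C\rho^{-\mu'}\qquad\mbox{for }t\ge e^2.$$
For $t\le e^2$, both $w$ and $\Psi$ are $O(\rho^{-\ell})$.
\end{proof}

\section{Main results}

We first prove the general estimate. We also show that no solution of the heat equation with absorption approximates $u$ with relative error $o(1/t)$, whatever the datum satisfying \eqref{tail}.

\begin{teo}\label{teo-rate}
Assume \eqref{tail} and {\rm(C)} or {\rm(S)}. Let $\omega$ be a modulus for $u_0$, and let $\Omega$ be as in \eqref{main}. Then
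$$|u(x,t)-U(x,t)|\le C\rho^{-\alpha}\Omega(\rho)\qquad\mbox{for }\rho\ge2.$$
In particular, if $A>0$,
$$\sup_{x\in\R^N}\Big|\frac{u(x,t)}{U(x,t)}-1\Big|\le C\,\Omega(\sqrt t)\to0\qquad\mbox{as }t\to\infty.$$
On the other hand, every bounded solution $v$ of $v_t=\a\Delta v-|v|^{p-1}v$ in $t\ge1$ satisfies
$$\limsup_{t\to\infty}t^{\alpha/2+1}\|u(\cdot,t)-v(\cdot,t)\|_\infty>0.$$
\end{teo}

\begin{proof}
Let $\Theta_\pm$ and $R$ be given by Lemma \ref{theta} for $\beta(r)=r^{-\alpha}\omega(r)$. Put
$$I(t)=\int_0^{\sqrt t}r^{\kappa-1}\omega(r)\,dr=t^{\kappa/2}\Omega(\sqrt t),\qquad Z=\Theta_++MI(t)\Phi.$$
We have
\begin{equation}\label{IPhi}
\cL(I\Phi)=I'\Phi=\tfrac12t^{-\alpha/2-1}\omega(\sqrt t)\,\phi_1(x/\sqrt t).
\end{equation}
This is positive, and at least $c\rho^{-\alpha-2}\omega(\rho)$ for $|x|\le R\sqrt t$. So we can fix $M$ such that $\cL Z\ge\rho^{-\alpha-2}\omega(\rho)$ for all $t>0$.

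Since $\omega\le\kappa\Omega$ and $I(t)\le\rho^\kappa\Omega(\rho)$,
$$\rho^{-\alpha}\omega(\rho)\le Z\le C\rho^{-\alpha}\Omega(\rho),\qquad|\Delta^2Z|\le C\rho^{-\alpha-4}\Omega(\rho).$$
By \eqref{pizzetti} and Lemma \ref{profile}(d), for $t\ge1$,
$$\cD Z-pZE^+/U\ge\rho^{-\alpha-2}\big(\omega(\rho)-C\rho^{-\nu}\Omega(\rho)\big).$$
Recall that $\omega(\rho)\ge c\rho^{-\nu}$ and that $\Omega\to0$. Hence there is $T\ge1$ such that the right hand side is at least $\frac12\rho^{-\alpha-2}\omega(\rho)\ge c|E|$ for $t\ge T$. By Lemma \ref{convex}, for \emph{all} large $K$ the functions $U+KZ$ and $U\varphi(KZ/U)$ are a supersolution and a subsolution in $t\ge T$.

We compare them with $u$ at time $T$. Lemma \ref{finite}(a), applied to $u-U$, gives
\begin{equation}\label{early}
|u-U|\le C\jp x^{-\alpha}\omega(\jp x)\qquad\mbox{for }t\le T,
\end{equation}
so $|u-U|\le CZ$ at $t=T$. Moreover $u\ge cU$ at $t=T$. This follows from Lemma \ref{finite}(b), together with \eqref{early} if $A>0$ and with \eqref{vss} if $A=0$. Therefore
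$$(u/U)^{1-p}-1\le C|u-U|/U\le CZ/U\qquad\mbox{at }t=T.$$
For large $K$ we conclude that
$$U-KZ\le U\varphi(KZ/U)\le u\le U+KZ$$
at $t=T$, and hence for all $t\ge T$. With \eqref{early}, this proves the estimate.

Suppose now that $\|u-v\|_\infty=o(t^{-\alpha/2-1})$. Let $u^k=k^\alpha u(kx,k^2t)$ and $w^k=k^{\alpha+2}(u-v)(kx,k^2t)$. Then $u^k\to U$ and $w^k\to0$ uniformly in $t\ge1$. In the sense of distributions,
$$w^k_t-\a\Delta w^k+q^kw^k=k^2(L_k-\a\Delta)u^k,$$
where the $q^k$ are uniformly bounded in $t\ge1$ and $L_k\zeta=k^2(k^NJ(k\,\cdot)*\zeta-\zeta)$. For a test function $\zeta$, \eqref{pizzetti} gives $k^2(L_k-\a\Delta)\zeta\to\b\Delta^2\zeta$ uniformly, with supports in a fixed compact set. So $\Delta^2U=0$. This is impossible, because $U(\cdot,t)$ is bounded and not constant.
\end{proof}

For the data of Ex.~1 we can identify the leading term of the error.

\begin{teo}\label{teo-second}
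Assume {\rm(C)} or {\rm(S)}, and let $0<\sigma\le\nu$.
\begin{enumerate}
\item[(i)] Let $\sigma>\kappa$ and $u_0=A|x|^{-\alpha}+O(|x|^{-\alpha-\sigma})$. Then there is $c(u_0)\in\R$ such that
$$u=U+c(u_0)\Phi+O(\rho^{-\alpha-\kappa-\ep}).$$
If $\tilde u_0\ge u_0$ is another such datum, not a.e.\ equal to $u_0$, then $c(\tilde u_0)>c(u_0)$. In particular, $c$ vanishes for at most one member of a strictly ordered family.
\end{enumerate}
In the remaining cases, let $u_0=A|x|^{-\alpha}+B|x|^{-\alpha-\sigma}+O(|x|^{-\alpha-\sigma-\ep})$ with $B$ constant.
\begin{enumerate}
\item[(ii)] If $\sigma<\kappa$, then $u=U+H+O(\rho^{-\alpha-\sigma-\ep})$, where $H$ is the unique solution in $\cH_{\alpha+\sigma}$ of
\begin{equation}\label{eqH}
\cL H=\begin{cases}0&\mbox{if }\sigma<\nu,\\ G&\mbox{if }\sigma=\nu,\end{cases}\qquad H(x,0)=B|x|^{-\alpha-\sigma}.
\end{equation}
Moreover, $H\not\equiv0$ if $B\ne0$ or $\sigma=\nu$.
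\item[(iii)] If $\sigma=\kappa$, there are constants $b_0$ and $b_1\ne0$, independent of $u_0$ and $B$, such that
$$u=U+(b_0+b_1B)(\log t)\Phi+O(\rho^{-\alpha-\kappa}).$$
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem \ref{teo-rate}, $u=U+O(\rho^{-\alpha-\ep})$. The expansion in (i) is Proposition \ref{approx} with $P=U$, $m=m_1$ and $\ell=\alpha+\sigma$.

The difference $w=\tilde u-u\ge0$ solves $w_t-Lw+qw=0$ with $q$ as in \eqref{q}. Fix a large $T$. By Lemmas \ref{finite}(b) and \ref{ground}, $w\ge\delta\Phi_-$ at $t=T$ for some $\delta>0$. By comparison this persists for $t\ge T$, so $c(\tilde u_0)-c(u_0)\ge\delta$.

Now let $m=\alpha+\sigma\le m_1$, and let $H\in\cS_m$ solve \eqref{eqH}. By Lemma \ref{profile}(c) and \eqref{add}, $\cN(U+H)=O(\rho^{-m-2-\ep})$. Condition \eqref{small} is void, so Proposition \ref{approx} gives
$$u=U+H+\Psi+O(\rho^{-m-\ep}),\qquad\Psi\in\cE_m.$$
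If $m<m_1$, then $\cE_m=\{0\}$, and (ii) follows since $G\not\equiv0$.

If $m=m_1$, Lemma \ref{solve} and linearity give $H\in(b_0+b_1B)(\log t)\Phi+\cH_m$. Suppose that $b_1=0$. Then there is $\tilde H\in\cH_{m_1}$ with $\cL\tilde H=0$ and $\tilde H(x,0)=|x|^{-m_1}$. For large $M$, $\tilde H+M\Phi$ is positive in $Q$. This contradicts Proposition \ref{kappa}(a).
\end{proof}

Taking $\sigma=2$ and using Proposition \ref{kappa}(d), we obtain the threshold announced in Ex.~2.

\begin{coro}
Assume {\rm(C)} and $u_0=A|x|^{-\alpha}+O(|x|^{-\alpha-2})$. Then, for $t\ge4$,
$$\sup_{x\in\R^N}\rho^\alpha|u-U|\le C\begin{cases}t^{-1}&\mbox{if }A>A_*,\\ t^{-1}\log t&\mbox{if }A=A_*,\\ t^{-\kappa(A)/2}&\mbox{if }A<A_*,\end{cases}$$
and $0<\kappa(A)<2$ in the last case. For each $A$ there are data in this class for which the reverse inequality holds, with another constant, for all large $t$.
\end{coro}

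Optimality is not restricted to power moduli.

\begin{teo}\label{teo-lower}
Assume {\rm(C)} or {\rm(S)}, with $A>0$. Every modulus $\omega$ is a modulus for some datum $u_0$ whose solution satisfies
$$\Big|\frac{u(0,t)}{U(0,t)}-1\Big|\ge c\,\Omega(\sqrt t)\qquad\mbox{for all large }t.$$
\end{teo}

\begin{proof}
We keep the notation of the proof of Theorem \ref{teo-rate}. If $I$ is bounded, then $\kappa<\nu$ and $\Omega(r)\le Cr^{-\kappa}$. By Theorem \ref{teo-second}(i), one of the data $A|x|^{-\alpha}\chi_{\{|x|\ge j\}}$, $j=1,2$, has the required property.

Assume then that $I(t)\to\infty$. As $\omega$ is regular, $\omega(\sqrt t)\le\jp y^C\omega(\rho)$. So \eqref{IPhi} is at most $C\rho^{-\alpha-2}\omega(\rho)$. For small $\delta>0$, the function $Y=\Theta_-+\delta I\Phi$ therefore satisfies $\cL Y\le-c\rho^{-\alpha-2}\omega(\rho)$.

Put $q=p(U^{p-1}-E/U)=V+O(\rho^{-2-\nu})$. As before, replacing $\cL$ by $\partial_t-L+q$ changes $\cL Y$ by at most $C\rho^{-\alpha-2-\nu}\Omega(\rho)$. Hence there are $K$ and $T$ such that, for $t\ge T$, Lemma \ref{ground} applies to $q$ and
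$$K(\partial_t-L+q)Y\le-|E|,\qquad(p-1)KY\le U/2.$$
By Lemma \ref{convex}, $F_M=U\varphi((M\Phi_+-KY)/U)$ is a subsolution in $t\ge T$ for every $M\ge0$. At $t=T$ and for large $|x|$,
$$F_M\le F_0\le U+C|x|^{-\alpha}\omega(|x|).$$

Let $u_0=(A+K'\omega(|x|))|x|^{-\alpha}\chi_{\{|x|\ge1\}}$ with $K'>0$, and let $u^0$ be the solution that corresponds to $K'=0$. The function $w=u-u^0\ge0$ satisfies $w_t\ge-(1+pu^{p-1})w\ge-2w$ for $t\le T$ and large $|x|$. With \eqref{early} for $u^0$, this gives
$$u(x,T)\ge U(x,T)+(e^{-2T}K'-C)|x|^{-\alpha}\omega(|x|)$$
for large $|x|$, where $C$ does not depend on $K'$. Fix $K'$ so that $u\ge F_0$ at $t=T$ outside a ball. Since $\varphi(\infty)=0$, Lemma \ref{finite}(b) lets us fix $M$ so that $u\ge F_M$ in that ball too.

By comparison, $u\ge F_M\ge U+KY-M\Phi_+$ for $t\ge T$. Thus, for large $t$,
$$(u-U)(0,t)\ge\big(cI(t)-C\big)t^{-m_1/2}\ge\tfrac c2\,t^{-\alpha/2}\Omega(\sqrt t).$$
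\end{proof}

We come to the expansion to all orders. Let $A>0$, and suppose that
\begin{equation}\label{expu0}
u_0(x)\sim A|x|^{-\alpha}+\sum_{i\ge1}B_i(x/|x|)|x|^{-\alpha-\sigma_i}\qquad\mbox{as }|x|\to\infty,
\end{equation}
where $0<\sigma_1<\sigma_2<\cdots\to\infty$ and the $B_i\in C^\infty(S^{N-1})$ may vanish. This means that the remainder after the term $i=n$ is $O(|x|^{-\alpha-\sigma_{n+1}})$. No regularity of $u_0$ is assumed. Let $0=\gamma_0<\gamma_1<\cdots\to\infty$ be the finite sums, with repetitions allowed, of the numbers
$$2,\qquad\alpha(p-1)-2,\qquad\sigma_i\ \ (i\ge1),\qquad m_j-\alpha\ \ (j\ge1).$$

\begin{teo}\label{teo-full}
Assume {\rm(C)} or {\rm(S)}, $A>0$ and \eqref{expu0}. There are $H_n\in\cS_{\alpha+\gamma_n}$ such that, for every $n$ and every $\gamma<\gamma_{n+1}$,
$$u=U+H_1+\cdots+H_n+O(\rho^{-\alpha-\gamma}).$$
Each $H_n$ is determined by \eqref{expu0} and the preceding terms, up to an element of the finite dimensional space $\cE_{\alpha+\gamma_n}$.
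\end{teo}

\begin{proof}
We construct $P_n=U+H_1+\cdots+H_n$ by induction so that, for some $\ep=\ep_n>0$,
\begin{equation}\label{ind}
\begin{gathered}
\cN(P_n)=O(\rho^{-\alpha-\gamma_n-2-\ep}),\qquad u_0-P_n(\cdot,0)=O(|x|^{-\alpha-\gamma_n-\ep}),\\
u-P_n=O(\rho^{-\alpha-\gamma_n-\ep}).
\end{gathered}
\end{equation}
For $n=0$ this follows from Lemma \ref{profile}(c) and Theorem \ref{teo-rate}.

Assume \eqref{ind}, and put $m=\alpha+\gamma_{n+1}$. Since $U>0$ in $Q$, all real powers of $U$ are smooth and homogeneous, and $P_n/U\to1$ as $\rho\to\infty$. Expand $P_n^p=U^p(1+(P_n-U)/U)^p$ by Taylor's formula, and $LP_n$ by \eqref{pizzetti}. We find that $\cN(P_n)$ has an asymptotic expansion with terms in the spaces $\cS_{\alpha+\gamma_i+2}$. By \eqref{ind}, the terms with $i\le n$ vanish. Hence
$$\cN(P_n)=-g+O(\rho^{-m-2-\ep}),\qquad g\in\cS_{m+2}.$$

Lemma \ref{solve} gives $H\in\cS_m$ with $\cL H=g$, whose initial value is the term of degree $-m$ in \eqref{expu0}, or zero if there is none. By \eqref{add}, $P_n+H+\Psi$ satisfies the first two conditions in \eqref{ind}, with $n+1$ in place of $n$, for every $\Psi\in\cE_m$.

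Every eigenvalue below $m$ is at most $\alpha+\gamma_n$. So the third condition in \eqref{ind} implies \eqref{small} for $P=P_n+H$. Proposition \ref{approx} now provides $\Psi\in\cE_m$ such that $H_{n+1}=H+\Psi$ completes the induction. Finally, $u-P_n=H_{n+1}+O(\rho^{-m-\ep})$, which gives the stated remainder.
\end{proof}

It remains to consider the endpoint $p=1+2/N$, $A=0$, where there is no very singular solution. For integrable data it was shown in \cite{TW2} that $t^{N/2}u\to0$ in parabolic regions. The leading term below is the one known for the heat equation with absorption \cite{GV,GKS}, and the reduction to an equation for the mass follows the idea of \cite{BKL}.

\begin{teo}\label{teo-fujita}
Let $p=1+2/N$ and $u_0=O(|x|^{-\ell})$ for some $\ell>N$. Then, as $t\to\infty$, uniformly in $\R^N$,
$$(t\log t)^{N/2}u(x,t)=C_N\Big(1+d_N\frac{\log\log t}{\log t}\Big)e^{-|x|^2/4\a t}+O\Big(\frac1{\log t}\Big),$$
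where $C_N=(N/2)^{N/2}(1+2/N)^{N^2/4}$ and
$$d_N=\frac{N(N+2)}4\int_0^{4/(N+2)^2}\frac{(1-z)^{-N/2}-1}z\,dz>0.$$
\end{teo}

\begin{proof}
We may assume $\gamma:=\ell-N<1$. We use Lemmas \ref{theta} and \ref{semigroup} with $V=0$. Put $\phi=\Gamma(\cdot,1)$. The semigroup $\cT_0(s)=e^{Ns}\cT(s)$ preserves integrals, so $\Pi h=(\int h)\phi$, and $\cR(s)=\cT_0(s)(I-\Pi)$ has norm at most $Ce^{-\gamma s}$ in $X_\ell$. Set
$$h(y,s)=t^{N/2}u(x,t),\qquad M(s)=\int h\,dy=\int u\,dx>0.$$

First, $\|h(s)\|_\ell$ is bounded for $s\ge0$. Indeed, with $\beta=r^{-\ell}$ and $T$ large, $Kt^{\gamma/2}\Theta_+$ is a supersolution of $w_t=Lw$ in $|x|\ge R\sqrt t$, $t\ge T$. For large $K$ it exceeds $u$ at $t=T$, by Lemma \ref{finite}(a). It also exceeds $u$ in $|x|\le R\sqrt t$, because $u\le Ct^{-N/2}$. So the comparison principle applies.

Integrating the equation gives $M'=-2\int h^p$. Thus $\int h^p\to0$ along a sequence, and the bound in $X_\ell$ implies $M\downarrow0$. From $u(t)\le S(t/2)u(t/2)$ and \eqref{W} we get $\|h(s)\|_\infty\to0$. Hence $M'/M\to0$, and for every $\delta>0$,
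\begin{equation}\label{slow}
M(\tau)\le C_\delta e^{\delta(s-\tau)}M(s)\qquad\mbox{for }0\le\tau\le s.
\end{equation}

By Duhamel's formula and Lemma \ref{kernel}, for $1\le\theta\le2$ we have, in $X_\ell$,
$$h(s+\theta)=\cT_0(\theta)h(s)-2\int_0^\theta\cT_0(\theta-\tau)h^p(s+\tau)\,d\tau+O(e^{-s}).$$
Iterating and applying $I-\Pi$, we obtain
\begin{equation}\label{rest}
h(s)=M(s)\phi-2\int_0^s\cR(s-\tau)h^p(\tau)\,d\tau+O(e^{-\gamma s}).
\end{equation}
By \eqref{slow} and $\|h\|_\infty\to0$, the quotient $k(s)=\|h(s)\|_\ell/M(s)$ satisfies $k(s)\le C+o(1)\sup_{[0,s]}k$. So $k$ is bounded. Consequently $|M'|\le CM^p$, and \eqref{rest} gives $\|h-M\phi\|_\ell\le CM^p$. It follows that
$$\|h^p(\tau)-M(s)^p\phi^p\|_\ell\le C(1+s-\tau)M(\tau)^{2p-1}\qquad\mbox{for }\tau\le s.$$
Using \eqref{rest} and \eqref{slow} once more,
$$h=M\phi+M^p\psi+O(M^{2p-1})\quad\mbox{in }X_\ell,\qquad\psi=-2\int_0^\infty\cR(\tau)\phi^p\,d\tau.$$

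Let $c_1=\int\phi^p=(4\pi\a)^{-1}p^{-N/2}$ and $c_2=p\int\phi^{p-1}\psi$. The function $Y=M^{1-p}$ satisfies
$$\frac{dY}{d\log t}=\frac2N\int(h/M)^p\,dy=\frac2N\Big(c_1+\frac{c_2}Y+O\big(Y^{-\min\{p,2\}}\big)\Big).$$
Hence $Y=\frac{2c_1}N\log t+\frac{c_2}{c_1}\log\log t+O(1)$. Since $M=Y^{-N/2}$ and $h=M\phi+O(M/Y)$, the expansion follows with $d_N=-N^2c_2/(4c_1^2)$.

To compute $c_2$, note that $\phi^p=c_1\Gamma(\cdot,1/p)$, so that $\cT_0(\tau)\phi^p=c_1\Gamma(\cdot,1-\frac{p-1}pe^{-2\tau})$. A Gaussian integration gives
$$\int\phi^{p-1}\,\cR(\tau)\phi^p\,dy=c_1^2\big((1-z)^{-N/2}-1\big),\qquad z=\frac{4e^{-2\tau}}{(N+2)^2}.$$
Integrating in $\tau$ yields the stated value of $d_N$.
\end{proof}

\end{document}
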